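\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\U}{\mathbf U}
\newcommand{\C}{\mathbf C}
\newcommand{\Lin}{\mathbf L}
\newcommand{\M}{\mathbf M}
\newcommand{\K}{\mathbf K}
\newcommand{\br}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{A Complete Calculus for Quantum Programs\\ with Unknown Gates and Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We axiomatize the equations that hold between quantum programs calling unknown subroutines. Our programs pair data with a tensor, branch coherently or classically, apply Clifford+T gates, measure and discard. They may call unknown channels, and unknown unitaries that can be inverted and controlled, any number of times and on registers of unknown dimension.

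We prove that two programs agree under every finite-dimensional instantiation exactly when their equality follows from finitely many equation schemes and two cancellation rules. No axiom mentions the unknowns. The rule that cancels mixtures cannot be dropped, even if all true equations between closed programs are added.

On the categorical side, we show that linear structure can be rebuilt from any model of the axioms. Its unitaries embed in a model of the Tensor-Plus Calculus, and its channels embed in an additive category where every wire splits into a ket and a bra.
\end{abstract}

\section{Introduction}

A program is rarely studied with all of its code in sight. It calls an oracle, a library routine or a noisy device, and a transformation of the program must be correct whatever these turn out to be. Quantum programs can use such a call in several ways. They can place it beside other data ($\otimes$), in one branch of a superposition ($\oplus$), or in one branch of a classical test ($+$).

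The Tensor-Plus Calculus of Chardonnet, de Visme, Valiron and Vilmart~\cite{tp} gives a complete account of $\otimes$ and $\oplus$ for diagrams that denote known matrices. Their example of the quantum switch already involves two unspecified operators, and they leave mixed states as an open question. Elsewhere, complete theories are known for circuits~\cite{circuits,circuits2}, for ZX-diagrams with discarding~\cite{discard}, for programs with measurement~\cite{staton,hs}, and for unitary languages built on $\otimes$ and $\oplus$~\cite{hpi,free}. In all of them, the gates that a program applies are known.

Unknowns have been handled in more restricted settings. Bare string diagrams are complete for arbitrary linear maps~\cite{hhp,selinger}, but have no gates, no branching and no physical constraints. Symbolic phases are treated in the ZX-calculus~\cite{jpv}, sequential program variables in~\cite{nka}, and boxes under classical random choice in~\cite{tapes}. To our knowledge, no complete theory covers unknown processes together with interference and measurement.

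Such a theory does not come for free from the closed case. The usual completeness arguments for measurement rest on the uniqueness of Stinespring dilations: two dilations of a channel differ by an isometry. When the channel contains an unknown, the isometry depends on it, and may not be a program. We shall see that one unknown phase already defeats the axioms of Huot and Staton~\cite{hs}.

\subsection{Strategy of the proof.}
Our language has no sums of programs, since every term denotes a physical operation. We nevertheless reason with sums, and justify this by constructing them from the axioms. The Hadamard gate averages two amplitudes, and a coin averages two channels. Both averages turn out to be cancellative, so both extend to additions. A parallelogram law relates the two additions, and polarizing it separates kets from bras.

A program then expands into a matrix of linear combinations of string diagrams. We normalize these using unitarity and preservation of the trace, and show that nothing else holds in all instantiations.

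\subsection{Contributions and outline.}
\begin{itemize}
\item A finite theory that is sound and complete for programs with unknown unitaries and channels (Theorem~\ref{thm:complete}), with a decision procedure.
\item A proof that cancellation of mixtures is needed (Proposition~\ref{prop:needed}).
\item An embedding of every model of the theory into linear categories (Theorem~\ref{thm:linear}). Linear reasoning is therefore conservative, even under additional hypotheses.
\end{itemize}
Section~\ref{sec:lang} gives the language, Section~\ref{sec:sem} its semantics, and Section~\ref{sec:eq} the theory and the results. The main proofs are in the appendices.

\section{The Language}\label{sec:lang}

\subsection{The Types: our Objects}
Fix a set of \emph{sorts} $S$, which stand for registers of unknown dimension. \emph{Pure} and \emph{mixed} types are given by
\begin{align*}
A,B&::=0\mid 1\mid S\mid A\oplus B\mid A\otimes B,\\
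X,Y&::=\varnothing\mid [A]\mid X+Y\mid X\otimes Y.
\end{align*}
Thus $2=1\oplus1$ is a qubit and $[1]+[1]$ is a classical bit.

Distributing $\otimes$ turns a pure type into a sum $\bigoplus_s w_s$ of words of sorts. We call the indices $s$ its \emph{summands}. Likewise, a mixed type becomes $[A_1]+\dots+[A_n]$. A \emph{sector} of it is a pair $(s,s')$ of summands of the same $A_k$, and it is \emph{diagonal} when $s=s'$. Sectors index the blocks of a density matrix.

\subsection{The Terms: our Morphisms}
Fix a set of \emph{unknown unitaries} $u:T_u\to T_u$, where $T_u$ is any pure type. Fix also a set of \emph{unknown channels} $c:X_c\to Y_c$ between any mixed types such that $Y_c$ has a sector.

\emph{Pure terms} are built with $\circ$, $\oplus$, $\otimes$ and inversion from:
\begin{itemize}
\item the structural isomorphisms of a symmetric rig category, among them the swap $\sigma$ of $\oplus$;
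\item a phase $\omega:1\to1$ and the Hadamard gate $h:2\to2$;
\item the unknown unitaries.
\end{itemize}
\emph{Mixed terms} are built with $\circ$, $\otimes$ and $\mathsf{case}(f,g):X+Y\to Z$ from:
\begin{itemize}
\item the structural maps of a distributive symmetric monoidal category with unit $[1]$, among them the injections $\kappa_1,\kappa_2$, and isomorphisms $[A]\otimes[B]\cong[A\otimes B]$;
\item $[f]:[A]\to[B]$, for each pure $f:A\to B$;
\item the ancilla $\alpha_{A,B}:[A]\to[A\oplus B]$;
\item the measurement $\mu_{A,B}:[A\oplus B]\to[A]+[B]$;
\item the discard $\eps_X:X\to[1]$;
\item the unknown channels.
\end{itemize}
A term is \emph{closed} if it contains no unknown. We write $1$ for identities, and leave associators, unitors and the right distributor implicit. The even \emph{mixture} of $f,g:X\to Y$ is
\[
f*g=\mathsf{case}(f,g)\circ(\mathsf{coin}\otimes1_X),\quad
\mathsf{coin}=\mu_{1,1}[h]\alpha_{1,1}.
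\]

\subsection{Examples}
\begin{example}\rm
The controlled version of $f$ is $1\oplus f$, and the T gate is $1\oplus\omega$. For unknown $u,v:S\to S$, the quantum switch, written with two calls to each, is $uv\oplus vu$ on $2\otimes S$.
\end{example}

\begin{example}\label{ex:twirl}\rm
Let $Z=1\oplus\omega^4$. The Pauli twirl of an unknown channel $c:[2]\to[2]$ is
\[
\mathsf{tw}(c)=(c*[\sigma]c[\sigma])*([Z]c[Z]*[\sigma Z]c[Z\sigma]).
\]
It is always a Pauli channel, so $\mathsf{tw}(c)$ and $\mathsf{tw}(c')$ commute. A proof of this has to exchange the order of two unrelated unknown boxes.
\end{example}

\begin{example}\label{ex:phase}\rm
For a pure term $d$ on $4=2\otimes2$, put
\[
\mathsf{test}(d)=(\eps+\eps)\,\mu_{1,3}\,[(h\otimes h)\,d\,(h\otimes h)]\,\alpha_{1,3}.
\]
If $d$ is diagonal, the amplitude of the first outcome is the mean of its diagonal entries. For an unknown phase $z:1\to1$ we have $|1+3z|=|3+z|$, and therefore
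\begin{equation}\label{eq:test}
\mathsf{test}(1\oplus z\oplus z\oplus z)=\mathsf{test}(1\oplus1\oplus1\oplus z).
\end{equation}
\end{example}

\section{Categorical Semantics}\label{sec:sem}

An \emph{instantiation} first chooses a nonzero finite-dimensional Hilbert space for each sort. Pure types then denote Hilbert spaces, through direct sums and tensor products. The type $[A]$ denotes the algebra of operators on $\sem A$, and $+$ denotes the direct sum of algebras. The instantiation next chooses a unitary for each $u$, and a completely positive trace-preserving (CPTP) map for each $c$.

Pure terms denote unitaries, with $\sem\omega=e^{i\pi/4}$ and $\sem h$ the Hadamard matrix. Mixed terms denote CPTP maps. Here $[f]$ is conjugation by $\sem f$, and $\alpha$ is conjugation by the inclusion of the first summand. The map $\mu$ keeps the two diagonal blocks, and $\eps$ is the trace.

We write $\models f=g$ when $\sem f=\sem g$ in every instantiation.

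\section{The Equational Theory}\label{sec:eq}

\subsection{The Pure Case}
Pure terms obey the axioms of a symmetric rig groupoid, the equations
\begin{equation}\tag{P}\label{ax:P}
\begin{gathered}
\omega^8=1,\qquad h^2=1,\qquad h\sigma h=1\oplus\omega^4,\\
(h(1\oplus\omega^2))^3=\omega\oplus\omega,
\end{gathered}
\end{equation}
and, for $f,g:A\to B$ and $k,k':C\to D$, the rule
\begin{equation}\tag{Res}
f\oplus k=g\oplus k'\ \Longrightarrow\ f=g.
\end{equation}
This is the cancellation rule of Fang, Heunen and Kaarsgaard~\cite{hpi}.

\subsection{The General Case}
Mixed terms obey the axioms of a symmetric monoidal category with finite coproducts, in which $\otimes$ distributes over $+$ and the unit is terminal. The operation $[-]$ is a symmetric monoidal functor for $\otimes$. Both $\alpha$ and $\mu$ are natural with respect to pure terms, and
\begin{gather*}
\alpha_{A,0}=1,\qquad \alpha_{A\oplus B,C}\,\alpha_{A,B}=\alpha_{A,B\oplus C},\\
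\mu_{A,B}\,\alpha_{A,B}=\kappa_1,\qquad \mu\,[\sigma]=\mathsf{case}(\kappa_2,\kappa_1)\,\mu,\\
\mu_{A,B\oplus C}\,\alpha_{A\oplus B,C}=(1+\alpha_{B,C})\,\mu_{A,B},\\
(\mu_{A,B}+1)\,\mu_{A\oplus B,C}=(1+\mu_{B,C})\,\mu_{A,B\oplus C},\\
\alpha_{A,B}\otimes1_{[C]}=\alpha_{A\otimes C,B\otimes C},\\
\mu_{A,B}\otimes1_{[C]}=\mu_{A\otimes C,B\otimes C}.
\end{gather*}
These are essentially the axioms of~\cite{hs}. We add one rule, a form of Stone's cancellation law for convex sets~\cite{stone}. For $f,g:X\to Y$ and $k:X\to Y+Z$,
\begin{equation}\tag{Mix}
(\kappa_1f)*k=(\kappa_1g)*k\ \Longrightarrow\ f=g.
\end{equation}
We write $f\equiv g$ for derivable equality.

\begin{proposition}[Soundness]
If $f\equiv g$ then $\models f=g$.
\end{proposition}
Indeed, each axiom is an identity of block matrices, and each rule holds by comparing blocks. Our main result is the converse.

\begin{theorem}[Completeness]\label{thm:complete}
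Let $f,g$ be terms of the same type, pure or mixed. If $\models f=g$ then $f\equiv g$.
\end{theorem}
The proof goes through a normal form, constructed in Appendix~\ref{app:nf} and shown to be unique in Appendix~\ref{app:unique}. The construction is effective.

\begin{corollary}\label{cor:dec}
It is decidable whether $\models f=g$.
\end{corollary}

\subsection{Back to the Examples}
By Theorem~\ref{thm:complete}, the equations of Examples~\ref{ex:twirl} and~\ref{ex:phase} are derivable. The second shows why a new rule was called for.

\begin{proposition}\label{prop:needed}
Equation~\eqref{eq:test} is not derivable without \textup{(Mix)}, even after adding all valid closed equations and all valid pure equations.
\end{proposition}
\begin{proof}
Interpret pure terms as invertible complex matrices, where the unknowns need not be unitary. Valid pure equations still hold, since $U(n)$ is Zariski dense in $GL_n(\mathbb C)$.

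Interpret mixed terms as total quantum relations, in the spirit of~\cite{weaver}. An object is a list of spaces. A morphism $(A_k)\to(B_l)$ is a family of subspaces $V_{lk}\subseteq\mathrm{Hom}(A_k,B_l)$ such that, for each $k$, the maps in $\bigcup_lV_{lk}$ have no common nonzero kernel vector. Composition and tensor take linear spans, and coproducts concatenate lists. The unit is terminal, since a space of linear forms with no common kernel vector is the whole dual.

Let $[f]$, $\alpha$ and the two components of $\mu$ be spanned by $f$, the inclusion and the two projections. All the axioms hold. A closed term denotes the spans of its Kraus operators, which depend only on its channel, so valid closed equations hold too. Now take $z=-3$. The first outcome is given the space $\mathbb C$ on the left of~\eqref{eq:test}, and $0$ on the right.
\end{proof}

\subsection{Linear Reasoning is Conservative}
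A \emph{model} is a rig groupoid $\U$ and a category $\C$, with operations as above, that satisfy the axioms and both rules. Terms modulo $\equiv$ form a model. So do terms modulo $\equiv$ extended by any hypotheses.

\begin{theorem}\label{thm:linear}
For every model $(\U,\C)$ there are additive symmetric monoidal categories $\Lin$ and $\K$, with biadditive tensors, and the following functors.
\begin{enumerate}
\item A faithful rig functor $J:\U\to\Lin$, which is the identity on objects. The category $\Lin$ has a dagger, $\oplus$ is a dagger biproduct, each $Jf$ is unitary, and
\[
J\omega^4=-1,\qquad Jh=\tfrac12(J\omega-J\omega^3)\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
\item A faithful symmetric monoidal functor $\C\to\K$, which sends coproducts to biproducts and $f*g$ to $(f+g)/2$.
\item A biadditive symmetric monoidal functor $D:\Lin\times\Lin\to\K$ with $D(A,A)=[A]$, such that
\begin{gather*}
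[f]=D(Jf,Jf),\qquad\alpha=D(\iota_1,\iota_1),\\
\mu=\kappa_1D(\iota_1^\dagger,\iota_1^\dagger)+\kappa_2D(\iota_2^\dagger,\iota_2^\dagger),
\end{gather*}
and, for all $a\in\Lin(A,B)$,
\begin{equation}\label{eq:slide}
\eps_{[B]}\,D(a,1_B)=\eps_{[A]}\,D(1_A,a^\dagger).
\end{equation}
\end{enumerate}
\end{theorem}
Here $\iota_1,\iota_2$ are the biproduct injections, and $D(a,b)$ plays the role of $x\mapsto axb^\dagger$. The proof occupies Appendices~\ref{app:pure} and~\ref{app:mixed}.

The category $\Lin$ is a model of the Tensor-Plus Calculus~\cite{tp} over the ring $\Lin(1,1)$. A derivation between two programs may thus pass through unphysical diagrams, in $\Lin$ or in $\K$. By faithfulness, there is then also a derivation whose steps are all programs.

\section{Conclusion}
Finitely many schemes and two cancellation rules account for every law of loop-free quantum programs with unknown subroutines. The result concerns physical programs, so it does not axiomatize arbitrary, unnormalized mixed-state Tensor-Plus diagrams. We have also assumed that an unknown unitary has the same input and output type, and we have not treated loops or recursive types.

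\appendices
\section{Midpoint Algebras}

A \emph{midpoint algebra} is a set with an operation $*$ that is idempotent, commutative and \emph{medial}: $(a*b)*(c*d)=(a*c)*(b*d)$. The following fact is folklore.

\begin{lemma}\label{lem:env}
Let $Q$ be a cancellative midpoint algebra with a chosen point $0$. Then $Q$ embeds in a $\mathbb Z[\frac12]$-module, which it generates, with zero $0$ and $a*b=(a+b)/2$. A map into a $\mathbb Z[\frac12]$-module that preserves $0$ and $*$ in each of its arguments extends uniquely to a multilinear map.
\end{lemma}
\begin{proof}
The map $\eta(a)=a*0$ is an injective endomorphism. It becomes bijective on the colimit of $Q\xrightarrow{\eta}Q\xrightarrow{\eta}\cdots$. There, put $a+b=\eta^{-1}(a*b)$. This operation is commutative, cancellative and medial with unit $0$, hence associative. Moreover $\eta$ is division by two. Take the group of differences. Each step extends maps uniquely, one argument at a time.
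\end{proof}
We call this module the \emph{envelope} of $Q$.

\section{Recovering Sums of Pure Terms}\label{app:pure}

We prove part 1 of Theorem~\ref{thm:linear}. The construction is an abstract form of block-encodings and linear combinations of unitaries~\cite{lcu,qsvt}. Categories of such blocks appear in~\cite{partial}.

By strictification~\cite{may} we take $\U$ to be bipermutative. Put $H_A=h\otimes1_A$, $\nu_A=\omega^4\otimes1_A$ and $Z_A=1_A\oplus\nu_A$. These families are natural, and $\sigma H=HZ$ and $ZH=H\sigma$. Moreover $\nu_{A\oplus B}=\nu_A\oplus\nu_B$, and $H_{A\oplus B}$ is $H_A\oplus H_B$ up to the exchange of the two middle summands.

\subsection{Isometries and Orthogonality}
An \emph{isometry} $A\to X$ is an arrow $f:A\oplus C\to X$ of $\U$, taken up to isomorphism of $C$. (In this appendix all objects are pure.) Isometries form a symmetric monoidal category under $\oplus$, in which $0$ is initial. This is Quillen's construction~\cite{grayson}; see also~\cite{hs}. In particular there are natural injections $\iota_1,\iota_2$, and the isometry given by $f$ is $f\iota_1$. The families $H$ and $\nu$ are natural for isometries.

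For $v=f\iota_1$, let $s_v$ be the automorphism of $X\oplus A$ obtained by conjugating, by $f\oplus1$, the exchange of the outer summands of $A\oplus C\oplus A$. It depends only on $v$. We call the added copy of $A$ the \emph{spare} of $v$. Each isometry has its own spare, and arrows act as the identity on summands that are not mentioned. By (Res), such summands do not affect equality.

Write $v\perp w$ when $s_v$ and $s_w$ commute. This relation is symmetric.

\begin{lemma}\label{lem:orth}
For isometries of suitable types:
\begin{enumerate}
\item[(a)] $\iota_1\perp\iota_2$;
\item[(b)] $v\perp w$ if and only if $tv\perp tw$;
\item[(c)] if $v\perp w$ then $vt\perp w$;
\item[(d)] if $v\iota_1\perp w$ and $v\iota_2\perp w$ then $v\perp w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The two swaps are disjoint transpositions.

(b) For $t$ in $\U$ we have $s_{tv}=ts_vt^{-1}$. For $t=\iota_1$ we only add an idle summand.

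(c) We have $s_{vt}=s_vs_ts_v$, where $s_t$ acts on the spare of $v$ and a further spare. So $s_t$ commutes with $s_w$.

(d) We have $s_v=s_{v\iota_1}s_{v\iota_2}$.
\end{proof}

Put $p=H\iota_1$ and $m=H\iota_2=Zp$, and note that $\sigma p=p$. For $v:A\to X$ and $v':A\to X'$, define
\[
-v=v\nu,\qquad v\star v'=(v\oplus v')p:A\to X\oplus X'.
\]
Naturality gives
\begin{equation}\label{eq:vv}
v\star v=H\iota_1v,\qquad v\star(-v)=H\iota_2v.
\end{equation}
It also gives $(p\oplus p)p=p_{A\oplus A}\,p$, so $(p\oplus p)p$ is fixed by the middle exchange. Hence $\star$ is commutative and medial, up to the corresponding permutations of summands.

\begin{lemma}\label{lem:amp}
If $v\star t\perp\iota_1w$ then $v\perp w$.
\end{lemma}
\begin{proof}
Applying $1\oplus\nu$ gives $v\star(-t)\perp\iota_1w$. Let $e=(v\oplus t)H$. Then $e\iota_1=v\star t$ and $e\iota_2=v\star(-t)$, so $e\perp\iota_1w$ by (d). By (c), $\iota_1v=eH\iota_1$ is orthogonal to $\iota_1w$. Conclude by (b).
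\end{proof}

\subsection{Brackets}
A \emph{bracket} $a=\br wv$ from $A$ to $B$ is a pair of isometries $v:A\to X$ and $w:B\to X$. It will represent $w^\dagger v$. It is \emph{null} if $v\perp w$. An \emph{image} of $a$ is a bracket $\br{tw}{tv}$ for an isometry $t$, and it is null exactly when $a$ is. We identify $a$ with its images under arrows of $\U$. Put
\begin{gather*}
a^\dagger=\br vw,\qquad -a=\br w{-v},\\
a\star a'=\br{w\star w'}{v\star v'}.
\end{gather*}
Then $\star$ is commutative and medial, and the three operations commute with one another.

\begin{lemma}\label{lem:null}
\textup{(i)} $a\star-a$ is null. \textup{(ii)} If $a,b$ are null, so are $-a$ and $a\star b$. \textup{(iii)} If $a\star(b\star-b)$ is null, so is $a$.
\end{lemma}
\begin{proof}
Write $a=\br wv$ and $b=\br{w'}{v'}$. Item (i) follows from~\eqref{eq:vv}. For (ii), Lemma~\ref{lem:orth} gives $-v\perp w$ and $v\oplus v'\perp w\oplus w'$, and we precompose the latter with $p$. For (iii), equation~\eqref{eq:vv} identifies $b\star-b$ with $\br{\iota_1w'}{\iota_2v'}$. The hypothesis then reads $(\iota_1v)\star v'\perp\iota_1(w\star w')$. Lemma~\ref{lem:amp} gives $\iota_1v\perp w\star w'$, and then $v\perp w$.
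\end{proof}

Write $a\sim b$ when $a\star-b$ is null. This is reflexive and symmetric. By Lemma~\ref{lem:null}, the identities
\begin{align*}
(a\star-b)\star(b\star-c)&=(a\star-c)\star(b\star-b),\\
(a\star b)\star-(a'\star b')&=(a\star-a')\star(b\star-b')
\end{align*}
show that $\sim$ is transitive and a congruence for $\star$. The second, with $b=b'$, shows that the quotient is cancellative.

A bracket is equivalent to each of its images $a'$, because $a'\star-a$ is an image of $a\star-a$. In particular $a\star a\sim a$. By (ii) and (iii), the null brackets form exactly one class, which we call $0$.

Let $\Lin(A,B)$ be the envelope of this midpoint algebra. As $-a$ is the opposite of $a$, every element has the form $2^k\br wv$.

\subsection{Composition}
Any bracket from $A$ to $B$ can be written $a=\br{\iota_1}v$ with $X=B\oplus E$. Any bracket from $B$ to $C$ can be written $b=\br{w'}{\iota_1}$ with $Y=B\oplus F$. Let $i,j$ be the inclusions of $X,Y$ in $B\oplus E\oplus F$, and put $ba=\br{jw'}{iv}$. This does not depend on the choices, and $(ba)^\dagger=a^\dagger b^\dagger$. For an arbitrary presentation $b=\br{w'}{v'}$ it reads
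\begin{equation}\label{eq:comp}
ba=\br{\iota_1w'}{(v'\oplus1_E)v}.
\end{equation}
The unit is $\br11$. For $c=\br{w''}{\iota_1}$ in $C\oplus G$, both $(cb)a$ and $c(ba)$ are the bracket of $(w'\oplus1_G)w''$ and $(v'\oplus1_E)v$ inside $Y\oplus E\oplus G$. So composition is associative.

If $a$ is null, $iv$ is orthogonal to the inclusions of $B$ and of $F$. It is then orthogonal to $j$, so $ba$ is null. Clearly $b(-a)=-(ba)$.

Next let $a'=\br{\iota_1}{v_2}$ in $B\oplus E'$. Regroup the codomain of $v\star v_2$ as $B\oplus B\oplus E\oplus E'$, and put $x=(H_B\oplus1)(v\star v_2)$. Then $a\star a'=\br{\iota_1}x$. By~\eqref{eq:vv} and the naturality of $H$,
\begin{align*}
b(a\star a')&=\br{\iota_1w'}{(v'\oplus1_B\oplus1)x},\\
ba\star ba'&=\br{\iota_1w'}{(v'\oplus v'\oplus1)x}.
\end{align*}
The second is an image of the first. So composition respects $\sim$, $0$ and $\star$ in $a$, and by the dagger in $b$. By Lemma~\ref{lem:env}, $\Lin$ is a dagger category with bilinear composition.

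Put $Jv=\br1v$. This is a functor on isometries, and $\br wv=(Jw)^\dagger Jv$. Hence $(Jv)^\dagger Jv=1$ and, omitting $J$ on injections, $\iota_2^\dagger\iota_1=0$. By Lemma~\ref{lem:orth}(d), a morphism that vanishes on both injections is zero. Thus $\iota_1\iota_1^\dagger+\iota_2\iota_2^\dagger=1$. So $\oplus$ is a dagger biproduct, preserved by $J$. The object $0$ is a zero object, as its two injections into $0\oplus0$ agree.

By definition $J\nu=-1$. The equations $\sigma h=hZ$ and $Zh=h\sigma$ force $Jh=\lambda\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ for some $\lambda$. We determine $\lambda$ below.

\subsection{The Tensor}
\begin{lemma}\label{lem:univ}
Let $F$ be a functor from $\U$ to the unitaries of a dagger additive category. Suppose it is symmetric monoidal from $\oplus$ to dagger biproducts, and that $F\nu=-1$. Then $F$ has a unique extension to an additive dagger functor on $\Lin$ that preserves injections.
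\end{lemma}
\begin{proof}
We must put $F(f\iota_1)=F(f)\iota_1$ and $F\br wv=(Fw)^\dagger Fv$. This respects composition by~\eqref{eq:comp}.

Since $\sigma p=p$, the column $Fp_A$ has two equal entries $\lambda_A$, with $2\lambda_A^\dagger\lambda_A=1$. The family $\lambda$ commutes with every $Fv$. It is therefore block diagonal on sums, and commutes with every $(Fw)^\dagger$. Hence $F(a\star a')=(Fa+Fa')/2$. Finally,
\begin{equation}\label{eq:swap}
Fs_v=\begin{pmatrix}1-Fv(Fv)^\dagger&Fv\\(Fv)^\dagger&0\end{pmatrix}.
\end{equation}
The entry of $F(s_ws_v)$ from the spare of $v$ to that of $w$ is $(Fw)^\dagger Fv$. The same entry of $F(s_vs_w)$ is $0$. So null brackets vanish, and Lemma~\ref{lem:env} applies.
\end{proof}

Apply this to $J(-\otimes C)$ to define $a\otimes C$ for $a$ in $\Lin$. Define $C\otimes a$ by conjugating with the symmetry of $\otimes$.

Consider the families $1_A\otimes f$, for $f$ in $\U$, and the left distributors $\delta_A:A\otimes(C\oplus C')\to(A\otimes C)\oplus(A\otimes C')$. They are natural in $A\in\U$, and block diagonal when $A$ is a sum. They are thus natural in $A\in\Lin$, since $\Lin$ is generated by $J\U$, the injections and their adjoints. As $A\otimes\iota_k=\delta_A^{-1}\iota_k$, it follows in the same way that $A\otimes b$ is natural in $A$ for every $b$. This is the interchange law.

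By uniqueness, $(a\otimes C)\otimes C'=a\otimes(C\otimes C')$ and $a\otimes1=a$. The hexagon then gives associativity in the other two arguments. The coherence equations hold because they hold in $\U$.

In particular $\Lin(1,1)$ is commutative. Put $i=J\omega^2$. The equations~\eqref{ax:P} give $2\lambda^2=1$ and $2\lambda^3(1+i)=J\omega$. Hence $\lambda=(1-i)J\omega/2$, as claimed.

\subsection{Faithfulness}
Let $f:A\to A$ satisfy $Jf=1$, and put $v=(f\oplus1)p$. Then $(Jm)^\dagger Jv=0$, so $v\perp m$. The sign $\nu$ on the spare of $m$ also commutes with $s_v$. Hence so does $s_m\nu s_m=HZH=\sigma$.

Since $\sigma v=(1\oplus f)p$, this says that $e=f\oplus f^{-1}$ commutes with $s_p$. Now $e$ commutes with $Z$, hence with $s_m=Zs_pZ$, hence with $s_H=s_ps_m$. Put $e'=HeH$. Then $e'\oplus1$ commutes with the exchange of the two copies of $A\oplus A$, that is, $e'\oplus1=1\oplus e'$. By (Res), $e'=1$. So $e=1$, and by (Res) again $f=1$. This proves part 1.

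\section{Recovering Kets and Bras}\label{app:mixed}

\subsection{Sums of Channels}
Mixture makes each homset of $\C$ a midpoint algebra. It is idempotent as the unit is terminal, commutative as $\sigma p=p$, and medial by exchanging two coins. Composition and tensor preserve it in each argument.

Partial maps $X\to Y+[1]$ form a symmetric monoidal category with zero maps and coproducts, namely the Kleisli category of $-+[1]$. By (Mix), its homsets are cancellative and $\C$ embeds in it. Let $\M$ be obtained by taking the envelope of each homset. Envelopes preserve finite products, so the coproducts persist. As $\M$ is enriched in abelian groups they are biproducts, with projections $\pi_1,\pi_2$.

\subsection{The Quadratic Functor}
For an isometry $v=f\iota_1$, put
\[
[v]=[f]\alpha,\qquad [v]^*=\pi_1\mu[f^{-1}].
\]
By the axioms for $\alpha$ and $\mu$, these are well defined and functorial, the second contravariantly. Both commute with $-\otimes C$. Moreover $[v]^*[v]=1$, and $\mu$ is natural for isometries. Define
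\[
q\br wv=[w]^*[v].
\]
Then $q$ is unchanged by taking images. It respects composition by~\eqref{eq:comp} and the naturality of $\mu$. Also $q(-a)=q(a)$, since $[\omega]=1$ by terminality. The difficulty is to show that $q$ respects $\sim$.

\begin{lemma}\label{lem:dep}
The value $q\br wv$ depends only on $Jv$ and $Jw$. It is zero if $v\perp w$.
\end{lemma}
\begin{proof}
By~\eqref{eq:swap} and faithfulness, $Jv$ determines $s_v$. Since $s_v\iota_2=\iota_1v$, it determines $[v]=[\iota_1]^*[s_v\iota_2]$ and $[v]^*=[s_v\iota_2]^*[\iota_1]$. If $v\perp w$, then $J(s_w\iota_1v)=J(\iota_1v)$ by~\eqref{eq:swap}. As $s_w\iota_1w=\iota_2$, we get
\[
q\br wv=q\br{\iota_2}{s_w\iota_1v}=[\iota_2]^*[\iota_1][v]=\pi_2\kappa_1[v]=0.\qedhere
\]
\end{proof}

\begin{lemma}[Parallelogram Law]\label{lem:para}
For all brackets $a,b$ from $A$ to $B$,
\[
q(a\star b)+q(a\star-b)=\tfrac12q(a)+\tfrac12q(b).
\]
\end{lemma}
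\begin{proof}
The map $N=[\iota_1]^*+[\iota_2]^*:[B\oplus B]\to[B]$ is $\mathsf{case}(1,1)\mu_{B,B}$, which equals $\eps_{[2]}\otimes1_{[B]}$. Hence $N=N[H_B]=[p]^*+[m]^*$.

Write $a=\br wv$ and $b=\br{w'}{v'}$. Precompose both expressions for $N$ with $q\br{w\oplus w'}{v\star v'}$. The second yields the left-hand side. The first yields $q(a)\pi_1\mu[p]+q(b)\pi_2\mu[p]$. This is the right-hand side, since $\mu[p]=\kappa_1*\kappa_2$.
\end{proof}

We now polarize, following Jordan and von Neumann~\cite{jvn}. Put
\[
\beta(a,b)=q(a\star b)-q(a\star-b).
\]
This is symmetric and odd in each argument, and $\beta(a,a)=q(a)$. By Lemma~\ref{lem:para}, mediality, and the fact that $b\star b$ is an image of $b$,
\begin{multline*}
\tfrac12q(a\star b)+\tfrac12q(a'\star b)\\
=q((a\star a')\star b)+q((a\star-a')\star(b\star-b)).
\end{multline*}
Subtract the same equation for $-b$. The last terms cancel, so $\beta(a\star a',b)=\frac12\beta(a,b)+\frac12\beta(a',b)$.

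Suppose that $a=\br wv$ is null, with $v=f\iota_1$. Let $r=f(\nu\oplus1)f^{-1}$. Then $rv=-v$. Also $Jr=1-2Jv(Jv)^\dagger$, so $J(rw)=Jw$. Taking the image of $a\star b$ under $r\oplus1$ and using Lemma~\ref{lem:dep}, we get $q(a\star b)=q(-a\star b)$. Thus $\beta(a,b)=0$.

It follows that $\beta$ respects $\sim$, and extends to a symmetric bilinear map on each $\Lin(A,B)$. So $q(a)=\beta(a,a)$ is a symmetric monoidal functor $\Lin\to\M$.

\subsection{The Doubling}
Polarizing $q(a'a)=q(a')q(a)$ in both arguments gives
\begin{equation}\label{eq:pol}
2\beta(a',b')\beta(a,b)=\beta(a'a,b'b)+\beta(b'a,a'b).
\end{equation}
By terminality $q(ia)=q(a)$. Hence $\beta(ia,ib)=\beta(a,b)$ and $\beta(ia,b)=-\beta(a,ib)$.

Tensor the homsets of $\M$ with $\mathbb Z[\mathrm j]/(\mathrm j^2+1)$, and split idempotents. Call the result $\K$. It contains $\M$ faithfully, which proves part 2. For parallel $a,b$ put
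\[
d(a,b)=\beta(a,b)+\mathrm j\,\beta(a,ib).
\]
Then $d(a,a)=q(a)$. Expand $d(a',b')d(a,b)$ by~\eqref{eq:pol}. The terms in $b'a$ and $a'b$ cancel in pairs, leaving $d(a'a,b'b)$. The same computation for the tensor gives $d(a,b)\otimes d(a',b')=d(a\otimes a',b\otimes b')$.

Given $A,A'$, choose $e:A\to X$ and $e':A'\to X$ in $\Lin$ with $e^\dagger e=1$ and $e'^\dagger e'=1$. Let $D(A,A')$ be the image of the idempotent $d(ee^\dagger,e'e'^\dagger)$ on $[X]$. If $g,g'$ are chosen for $B,B'$, put
\[
D(a,a')=d(gae^\dagger,\,g'a'e'^\dagger).
\]
With $a,a'$ identities, this formula gives compatible isomorphisms between any two choices. The tensor of two choices is a choice. So $D$ is a biadditive symmetric monoidal functor. Choosing $e=e'=1$ when $A=A'$ gives $D(a,a)=q(a)$, and with it the formulas for $[f]$, $\alpha$ and $\mu$.

The morphisms $a$ that satisfy~\eqref{eq:slide} are closed under composition and multiples. They include each $Jf$, because $\eps[f]=\eps$. They include the injections and their adjoints, because terminality applied to $\mu$ gives
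\[
\eps_{[A\oplus B]}=\eps D(\iota_1^\dagger,\iota_1^\dagger)+\eps D(\iota_2^\dagger,\iota_2^\dagger).
\]
So they include everything. This proves Theorem~\ref{thm:linear}.

\section{Existence of the Normal Form}\label{app:nf}

From now on $(\U,\C)$ is the model of terms, and we omit $J$. Every instantiation extends to $\Lin$ by Lemma~\ref{lem:univ}. It extends to a functor from $\K$ to vector spaces by Lemma~\ref{lem:env}, with $\mathrm j\mapsto i$. This functor sends $q(a)$ to $x\mapsto axa^\dagger$, and so $D(a,b)$ to $x\mapsto axb^\dagger$.

\subsection{The Coefficients}
Call an unknown unitary $u$ \emph{concrete} if all the words of $T_u$ are empty. Let $R\subseteq\Lin(1,1)$ be the ring generated by $\frac12$, $\omega$ and the entries of $u^{\pm1}$ for concrete $u$. It is closed under the dagger.

\begin{lemma}\label{lem:coef}
An element of $R$ that vanishes in every instantiation is zero.
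\end{lemma}
\begin{proof}
By Cramer's rule, it is a polynomial $P$ in the entries of the concrete unknowns, divided by a product of determinants. The coefficients of $P$ come from $\mathbb Z[\frac12][\omega]/(\omega^4+1)$, which embeds in $\mathbb C$. As $P$ vanishes on a product of unitary groups, it is zero by Zariski density.
\end{proof}
Let $r\in R$ act on $\K$ as $D(r,1)$. By~\eqref{eq:slide}, $D(1,r)=D(r^\dagger,1)$.

\subsection{The Diagrams}
For each sort there is a \emph{ket wire} $D(S,1)$ and a \emph{bra wire} $D(1,S)$. In $\K$, a mixed type is the biproduct of its sectors $D(w_s,w_{s'})$, and each sector is a tensor of wires. A \emph{diagram} is an acyclic string diagram made of:
\begin{itemize}
\item \emph{ket boxes} $D(u^{\pm}_{ts},1)$ and \emph{bra boxes} $D(1,u^{\pm}_{ts})$, where $u$ is not concrete and $u^\pm_{ts}:w_s\to w_t$ is an entry of $u^{\pm1}$;
\item \emph{channel boxes} $c_{ts}$, the entries of $c$ between sectors;
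\item \emph{caps} $\eps_{[S]}$, which consume a ket wire and a bra wire.
\end{itemize}
Caps are not counted as boxes. Isomorphic diagrams denote the same morphism~\cite{js}, and we identify them.

By Theorem~\ref{thm:linear}, every entry of every generator is an $R$-linear combination of diagrams. For instance, by~\eqref{eq:slide}, $\eps_X$ is a row of caps $\eps_t$ on a diagonal sector $t$, and is zero on the other sectors. The property is preserved by the term constructors, so it holds for all terms. The following relations hold, the first among ket boxes and among bra boxes:
\begin{gather}
\textstyle\sum_r u^{\mp}_{tr}\,u^{\pm}_{rs}=\delta_{ts},\label{eq:n1}\\
\eps\,D(1,u^\pm_{ts})=\eps\,D(u^\mp_{st},1),\label{eq:n2}\\
\sum_{t\text{ diagonal}}\eps_t\,c_{ts}=
\begin{cases}\eps_s&s\text{ diagonal},\\0&\text{otherwise.}\end{cases}\label{eq:n3}
\end{gather}
For each non-concrete $u$, choose a summand $r_u$ of $T_u$ whose word is nonempty. For each $c$, choose a diagonal sector $t_c$ of $Y_c$.

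\begin{definition}
A diagram is \emph{normal} if it contains none of the following:
\begin{enumerate}
\item[(N1)] two ket boxes, or two bra boxes, $u^\pm_{r_us}$ and $u^\mp_{tr_u}$, where the outputs of the first are, in order, the inputs of the second;
\item[(N2)] a bra box all of whose outputs enter caps;
\item[(N3)] a box $c_{t_cs}$ whose $k$-th ket output is capped with its $k$-th bra output, for every $k$.
\end{enumerate}
The conditions on outputs in \textup{(N2)} and \textup{(N3)} may hold vacuously.
\end{definition}

\begin{proposition}\label{prop:nf}
Every diagram is equal in $\K$ to an integer combination of normal diagrams.
\end{proposition}
\begin{proof}
No directed path leaves one of the three patterns, with its caps, and then re-enters it. So the pattern can be isolated as a factor, and rewritten by~\eqref{eq:n1}, \eqref{eq:n2} or~\eqref{eq:n3}. Order diagrams lexicographically by the number of boxes, then the number of bra boxes, then the number of patterns (N1) and (N3).

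Rewriting (N2) keeps the first number and lowers the second. Rewriting (N1) or (N3) gives diagrams with fewer boxes, and diagrams where only $r_u$ or $t_c$ has been replaced inside the pattern. These have one pattern less. So rewriting terminates.
\end{proof}

\section{Uniqueness of the Normal Form}\label{app:unique}

\begin{proposition}\label{prop:indep}
If an $R$-linear combination $\sum_\gamma r_\gamma\gamma$ of distinct normal diagrams vanishes in every instantiation, then every $r_\gamma$ is zero.
\end{proposition}
As in~\cite{hhp,selinger}, we use the edges of a diagram as basis vectors. This does not produce unitaries or channels. We therefore first enlarge the set of values at which the combination must vanish, and then adjust the edge labelling so that it lies in this set.

\subsection{Unfolding a Diagram}
The \emph{graph} of a diagram is obtained as follows. Reverse all bra wires. Erase each cap, joining its two wires into one edge. Relabel each bra box $u^\pm_{ts}$ as $u^\mp_{st}$. The value of the diagram is the tensor contraction of its graph, with a unitary $U$ at the boxes $u^+$ and $V=U^{-1}$ at the boxes $u^-$.

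\begin{lemma}\label{lem:graph}
A normal diagram is determined by its graph. This graph has no boxes $u^\pm_{r_us}$ and $u^\mp_{tr_u}$ where the outputs of the first are, in order, the inputs of the second.
\end{lemma}
\begin{proof}
In the graph, start from the bra outputs of the diagram and the bra inputs of channel boxes. Follow directed paths through unitary boxes. These paths use only reversed bra wires, so they meet no ket box. They meet every bra box, because by (N2) such a box has an output that does not enter a cap, and the diagram is acyclic. So the graph tells ket boxes from bra boxes, and this locates the caps.

Consider two boxes as in the statement. If they are of the same kind, they violate (N1). If the first is a ket box and the second a bra box, the second violates (N2). Finally, no edge goes from a bra box to a ket box, and the word of $r_u$ is nonempty.
\end{proof}

\subsection{Passing to the Top Degree}
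Suppose that some coefficient is nonzero. Choose $\gamma$ with $r_\gamma\ne0$ and with the largest number $n$ of boxes. By Lemma~\ref{lem:coef}, we can fix values of the concrete unknowns at which $r_\gamma\neq0$. Let $\Phi$ be the part of the combination formed by the diagrams with $n$ boxes. For given dimensions of the sorts, $\Phi$ is a polynomial in the entries of the maps $U$, $V$ and $c$.

\begin{lemma}\label{lem:top}
$\Phi$ vanishes at all linear maps $U_0,V_0,c_0$ such that $U_0V_0=V_0U_0=0$ for each $u$, and $\mathrm{tr}\circ c_0=0$ for each $c$.
\end{lemma}
\begin{proof}
Unitaries are Zariski dense among invertible matrices. Let $c_*$ be the channel that outputs the maximally mixed state. Its Choi matrix is positive definite. So CPTP maps have nonempty interior among the trace-preserving maps that preserve Hermiticity, and they are Zariski dense among all trace-preserving linear maps. Hence the whole combination vanishes whenever $UV=1$ and $\mathrm{tr}\circ c=\mathrm{tr}$.

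Choose separate bases of the source and target of $U_0$ so that, in blocks, $U_0=\mathrm{diag}(1,0,0)$ and $V_0=\mathrm{diag}(0,1,0)$. For $\tau\neq0$, take
\begin{gather*}
U=\mathrm{diag}(\tau^{-1},\tau,1),\qquad V=\mathrm{diag}(\tau,\tau^{-1},1),\\
c=c_*+\tau^{-1}c_0.
\end{gather*}
Multiply the combination by $\tau^n$ and let $\tau\to0$.
\end{proof}

\subsection{Detecting One Diagram}
Give each sort a basis consisting of the edges of that sort in the graph of $\gamma$, and sufficiently many \emph{fresh} labels. For a box $b$ of this graph, the edges at its inputs and outputs name basis vectors $\mathrm{in}(b)$ and $\mathrm{out}(b)$, in the summands or sectors written on $b$. We correct them to vectors $y_b$ and $x_b$.

\emph{Unitary boxes.} Consider each ordered pair $(b,b')$ of boxes with the same unknown $u$, opposite signs, and $\mathrm{out}(b)=\mathrm{in}(b')$. Choose a basis vector $e_{bb'}$ in the summand $r_u$, made of distinct fresh labels used nowhere else. Put
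\[
x_b=\mathrm{out}(b)+\sum_{b'}e_{bb'},\qquad
y_{b'}=\mathrm{in}(b')-\sum_be_{bb'}.
\]
Then $y_{b'}^{\mathsf T}x_b=0$ for all boxes $b,b'$ of $u$ with opposite signs.

\emph{Channel boxes.} Put $y_b=\mathrm{in}(b)$. The matrix unit $\mathrm{out}(b)$ has trace $0$ or $1$. In the first case put $x_b=\mathrm{out}(b)$. In the second put $x_b=\mathrm{out}(b)-e_b$, where $e_b$ is a diagonal matrix unit in the sector $t_c$, indexed by distinct fresh labels used nowhere else. In both cases $x_b$ has trace zero.

Take a complex variable $z_b$ for each box. Let $U_0$, $V_0$ and $c_0$ be the sums of $z_bx_by_b^{\mathsf T}$ over the boxes of $u^+$, $u^-$ and $c$ respectively. They satisfy the hypotheses of Lemma~\ref{lem:top}.

Let $\gamma'$ be a normal diagram with $n$ boxes. In its value, consider the entry indexed by the boundary edges of $\gamma$, and extract the coefficient of $\prod_bz_b$. A contribution to it is given by a bijection from the boxes of $\gamma'$ to those of $\gamma$, and a choice of one term in each $x_b$ and each $y_b$. The chosen terms must lie in the summands or sectors written on the boxes of $\gamma'$. Their labels must agree at the two ends of every edge of its graph.

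Suppose that a correction term is chosen. Fresh labels do not occur on the boundary. The $k$-th label of $e_{bb'}$ occurs only at the $k$-th position of that term, in $x_b$ and in $y_{b'}$. So the two corresponding boxes of $\gamma'$ are joined in the way that Lemma~\ref{lem:graph} excludes. Likewise, the $k$-th label of $e_b$ occurs only at its $k$-th ket and bra positions. So the corresponding box of $\gamma'$ violates (N3). This last conclusion also holds when the word of $t_c$ is empty.

Hence only the terms $\mathrm{in}(b)$ and $\mathrm{out}(b)$ are chosen. The contributions are then exactly the isomorphisms from the graph of $\gamma'$ to that of $\gamma$, and each counts $+1$. By Lemma~\ref{lem:graph} there are none unless $\gamma'=\gamma$. So the coefficient extracted from $\Phi$ is $r_\gamma\,|\mathrm{Aut}(\gamma)|\ne0$. This contradicts Lemma~\ref{lem:top}, and proves Proposition~\ref{prop:indep}.

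\subsection{Completeness}
\begin{proof}[Proof of Theorem~\ref{thm:complete} and Corollary~\ref{cor:dec}]
Let $f,g$ be mixed terms with $\models f=g$. By Proposition~\ref{prop:nf}, each entry of $f-g$ in $\K$ is an $R$-linear combination of distinct normal diagrams. It vanishes in every instantiation, so its coefficients are zero by Proposition~\ref{prop:indep}. Thus $f=g$ in $\K$, and $f\equiv g$ by faithfulness.

For pure terms, argue in $\Lin$ with diagrams of ket boxes only. Relation~\eqref{eq:n1} normalizes them, Proposition~\ref{prop:indep} applies to them, and $J$ is faithful.

Finally, expanding a term, rewriting, comparing diagrams, and testing a coefficient as in Lemma~\ref{lem:coef} are all effective.
\end{proof}

\end{document}
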